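\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\CCoh}{\mathcal{C}oh}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Spl}{Spl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}

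\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\title[Open embeddings of moduli of syzygy bundles]{Open embeddings of moduli of generalized syzygy bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\alpha$ be the morphism sending a sheaf $F$ on a projective variety $X$, together with a generating subspace $W\subset H^0(F)$, to the kernel of $W\otimes\cO_X\to F$. Fantechi and Mir\'o-Roig gave sufficient conditions for $\alpha$ to be a locally closed or an open embedding.

We find the largest open substack on which $\alpha$ is an embedding. For $X$ Gorenstein of any dimension and $F$ sufficiently positive, we determine exactly where $\alpha$ is an open embedding. On a surface, for general $W$, this happens if and only if $H^1(\cO_X)=0$, $\omega_X$ is globally generated and $p_g\dim W\ge\chi(F\otimes\omega_X)$. In characteristic zero the same conditions decide whether syzygy bundles fill a component of the moduli space. We also give criteria for the moduli space to be smooth at a general syzygy bundle, with no assumption on $H^1(\cO_X)$.
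\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $X$ be a projective scheme over an algebraically closed field $\KK$, with $H^0(\cO_X)=\KK$. A coherent sheaf $F$ and a subspace $W\subset H^0(F)$ of dimension $w\ge1$ which generates it give an exact sequence
\begin{equation}\label{syz}
0\to S\xrightarrow{\ i\ }E:=W\otimes\cO_X\xrightarrow{\ \phi\ }F\to0 .
\end{equation}
When $F$ is a vector bundle, $S$ is known as a {\em generalized syzygy bundle}. The pairs $(F,W)$ with $w$ fixed form an algebraic stack $\cG$, and $(F,W)\mapsto S$ is a morphism $\alpha$ from $\cG$ to the stack $\CCoh$ of coherent sheaves on $X$. Wherever $\alpha$ is an open embedding, it describes the moduli of $S$ in terms of the moduli of $F$ and a Grassmannian.

For line bundles $F$, the deformations of $S$ were studied in \cite{CMM} on projective spaces and in \cite{MS} on a wider class of varieties. The general results are due to Fantechi and Mir\'o-Roig \cite[Theorems 1.1 and 1.2]{FM}, who take $X$ reduced and Gorenstein of dimension at least $2$. They prove that, over the simple vector bundles $F$ with $H^1(F)=H^1(F^*)=0$, the morphism $\alpha$ gives a locally closed embedding into the moduli space $\Spl$ of simple sheaves. They also prove that it is open if $H^1(\cO_X)=H^2(F^*)=0$, and they point out that injectivity of $H^2(F^*)\to W^*\otimes H^2(\cO_X)$ can replace the last vanishing. On K3 surfaces they use $\alpha$ to construct Lagrangian subspaces \cite{FM2}. Recently Mondal \cite[Theorem 1.4]{Mo} showed that, on a smooth surface, the complete spaces of sections of large twists of Gieseker stable torsion-free sheaves give a closed immersion into the moduli space of slope stable sheaves.

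On a surface, $H^2(F^*)$ never vanishes for large twists, and it never vanishes at all if $p_g>0$. Our aim is to replace these sufficient conditions by necessary and sufficient ones, in particular for surfaces. We say that $\alpha$ is an embedding (resp.\ is {\em open}) at $(F,W)$ if it restricts to a locally closed (resp.\ open) embedding on a neighbourhood of this point. We write
\[
\rho_j:\Ext^j(F,\cO_X)\to W^*\otimes H^j(\cO_X)
\]
for the map induced by $\phi$. The first theorem needs no further hypothesis on $X$ or $F$.

\begin{theorem}\label{embedding}
The morphism $\alpha$ is an embedding at $(F,W)$ if and only if $\Hom(F,\cO_X)=0$ and $\rho_1$ is injective. These pairs form an open substack $\cG^e\subset\cG$, and $\alpha:\cG^e\to\CCoh$ is a locally closed embedding. If $(F,W)\in\cG^e$ and $F$ is simple, then $S$ is simple.
\end{theorem}

For the remaining theorems, $X$ is an integral Gorenstein variety of dimension $n\ge1$, with canonical line bundle $\omega$. We put $p:=h^0(\omega)$ and consider the multiplication map
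\[
\mu_W:W\otimes H^0(\omega)\to H^0(F\otimes\omega).
\]
We call a torsion-free sheaf {\em positive} if it satisfies the explicit conditions of Definition \ref{positive}. All large twists of any nonzero torsion-free sheaf by an ample line bundle are positive. A statement about {\em general} $W$ refers to a dense open subset of $\Gr(w,H^0(F))$, and $w$ can be any integer for which generating subspaces exist. Our main result is the following.

\begin{theorem}\label{open}
Let $F$ be a positive torsion-free sheaf and let $W\subset H^0(F)$ be any generating subspace.
\begin{enumerate}
\item If $n\ge3$, then $\alpha$ is open at $(F,W)$ if and only if $H^1(\cO_X)=0$.
\item If $n=2$, then $\alpha$ is open at $(F,W)$ if and only if $H^1(\cO_X)=0$ and $\mu_W$ is surjective.
\item If $n=1$, then $\alpha$ is an embedding (resp.\ is open) at $(F,W)$ if and only if $\mu_W$ is surjective (resp.\ bijective).
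\end{enumerate}
If $n\le2$ and $W$ is general, then $\mu_W$ is surjective if and only if
\begin{equation}\label{threshold}
\omega\text{ is globally generated}\qquad\text{and}\qquad wp\ge\chi(F\otimes\omega).
\end{equation}
\end{theorem}

Thus, on a regular surface with base point free canonical system, roughly a fraction $1/p_g$ of the sections of $F$ gives an open embedding, and no smaller number does.

An embedding may fail to be open merely because its target is not reduced. The next theorem shows that \eqref{threshold} is also the threshold for the topological question. For $Y\subset\Spl$, let $\cG_Y$ be the locus of pairs with $[F]\in Y$.

\begin{theorem}\label{component}
Assume that $\operatorname{char}\KK=0$ and $n\ge2$. Let $Y\subset\Spl$ be an irreducible open subspace consisting of positive vector bundles, with $\cG_Y\neq\emptyset$. The closure of $\alpha(\cG_Y)$ is an irreducible component of $\Spl$ if and only if $H^1(\cO_X)=0$ and, when $n=2$, condition \eqref{threshold} holds.
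\end{theorem}

The same threshold governs the singularities of $\Spl$, also on irregular varieties.

\begin{theorem}\label{smooth}
Let $X$ be smooth over $\CC$, with $n\ge2$. Let $F$ be a positive simple vector bundle and let $W$ be general.
\begin{enumerate}
\item Let $n=2$. Then $\Spl$ is smooth of dimension $1+p-\chi(S^*\otimes S)$ at $[S]$ in each of the following cases:
\begin{enumerate}
\item $p=0$, or $wp<\rk\mu_{H^0(F)}$;
\item $\omega$ is globally generated, $wp=\chi(F\otimes\omega)$ and $h^2(F^*\otimes F)=p$.
\end{enumerate}
\item Suppose that $n\ge3$, or that $n=2$, $\omega$ is globally generated and neither {\rm(a)} nor {\rm(b)} holds. Then $\Spl$ is smooth at $[S]$ if and only if it is smooth at $[F]$ and the cup product $\bigwedge^2H^1(\cO_X)\to H^2(\cO_X)$ is zero.
\end{enumerate}
\end{theorem}

When $\omega$ is globally generated, the rank in (a) equals $\chi(F\otimes\omega)$. Note that in case (a) the bundle $S$ is unobstructed even if $F$ is obstructed.

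To prove Theorem \ref{embedding} we invert $\alpha$ on a Fitting stratum, as in \cite[Section 4]{FM}, but we use a representability theorem of Grothendieck in place of duality. In Theorem \ref{open}, the sufficiency of the cohomological conditions is the deformation argument of \cite[Section 5]{FM}. The new points are their necessity, which comes from a computation of the normal space, and the numerical criterion, which comes from a maximal rank property of $\mu_W$. For Theorems \ref{component} and \ref{smooth} we compute $\Hom(S,S\otimes\omega)$ for general $W$. We also attach to each base point of $\omega$ a deformation of $S$ which leaves the image of $\alpha$.

One may hope that, without any positivity, the weakened hypotheses of \cite{FM} are always necessary for openness. This is true for line bundles (Corollary \ref{linebundle}) and false in general (Example \ref{counter}). We have not optimized the constants in Definition \ref{positive}. Theorem \ref{smooth} leaves one case undecided, namely surfaces whose canonical system is nonempty and has base points, with $wp\ge\rk\mu_{H^0(F)}$.

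\section{Notation and background material}

Schemes and stacks are locally of finite type over $\KK$, and points are closed points. We denote by $\pr$ the projection $X\times Z\to Z$.

\subsection{Definition of the morphism $\alpha$}

Let $Q\subset\Quot(\cO_X^{w})$ be the open subscheme of quotients whose kernel has no nonzero sections, and let $\cG:=[Q/GL_w]$. An object of $\cG$ over a scheme $Z$ consists of a vector bundle $\cW$ of rank $w$ on $Z$ and an exact sequence of $Z$-flat coherent sheaves
\[
0\to\cS\to\pr^*\cW\to\cF\to0
\]
with $H^0(\cS_z)=0$ for all $z$. The morphism $\alpha$ sends it to $\cS$.

Over the locus $H^1(F)=0$, the morphism $(F,W)\mapsto F$ presents $\cG$ as an open substack of a Grassmann bundle. In particular, the stack studied in \cite{FM} is open in $\cG$. When $F$ and $S$ are simple, our stacks are $\mathbb G_m$-gerbes over their coarse spaces, and statements on embeddings and smoothness pass between the two; see \cite[Sections 2.1 and 3.1]{FM}.

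Applying $\Hom(-,\cO_X)$ to \eqref{syz} gives the exact sequences
\begin{gather}
0\to\Hom(F,\cO_X)\to W^*\to\Hom(S,\cO_X)\to\ker\rho_1\to0,\label{hom}\\
0\to\coker\rho_1\to\Ext^1(S,\cO_X)\to\ker\rho_2\to0.\label{ext}
\end{gather}

\subsection{Families of homomorphisms}

We use two results of Grothendieck, \cite[III, 7.7.8 and 7.7.9]{EGA} and \cite[IV, 11.3.7]{EGA}.

\begin{proposition}\label{ega}
Let $\cS$ be a coherent sheaf on $X\times Z$.
\begin{enumerate}
\item There is a coherent sheaf $\cN(\cS)$ on $Z$, compatible with base change, with functorial isomorphisms $\Hom(\cS,\pr^*M)\cong\Hom(\cN(\cS),M)$ for $M$ quasi-coherent. Its fibre at $z$ is $\Hom(\cS_z,\cO_X)^*$.
\item Let $u$ be a homomorphism from $\cS$ to a $Z$-flat coherent sheaf. The set of $z$ such that $u_z$ is injective is open, and over it $u$ is injective with flat cokernel.
\end{enumerate}
\end{proposition}

\subsection{Infinitesimal deformations}\label{defo}

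We follow \cite[Chapter 2]{Se} for functors of Artin rings. If a morphism of such functors is smooth, then its source is smooth if and only if its target is.

Let $A'\to A$ be a small extension with kernel $\KK$, and let $S'$ and $E'$ be deformations of $S$ and $E$ over $A'$. The obstruction to extending a homomorphism $S'\otimes A\to E'\otimes A$ to $A'$ lies in $\Ext^1(S,E)$. The tangent space of $Q$ at \eqref{syz} is $\Hom(S,F)$, and the differential of $Q\to\CCoh$ is, up to sign, the connecting map to $\Ext^1(S,S)$.

For a vector bundle $S$, the trace of an obstruction class in $H^2(S^*\otimes S)$ is the obstruction class of the determinant. In characteristic zero $\Pic(X)$ is smooth, so $S$ is unobstructed whenever $\tr:H^2(S^*\otimes S)\to H^2(\cO_X)$ is injective.

\subsection{Positive sheaves}

Here $X$ is integral and Gorenstein.

\begin{notation}
For a nonzero torsion-free sheaf $F$ we put
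\[
B:=H^0(\omega),\quad V:=H^0(F),\quad V^+:=H^0(F\otimes\omega),\quad T:=\Hom(F,F\otimes\omega).
\]
Their dimensions are $p,v,v^+,t$, and $\delta:=v^+-v$. We regard $B$ as a subspace of $T$. For $C\subset B$ and $W\subset V$, the span of the products is denoted by $CW\subset V^+$.
\end{notation}

\begin{definition}\label{positive}
The sheaf $F$ is {\em positive} if
\begin{itemize}
\item[(P1)] $F$ and $F\otimes\omega$ are globally generated and have no higher cohomology,
\end{itemize}
and if, in case $n\le2$, the following also hold:
\begin{itemize}
\item[(P2)] if $\omega$ is globally generated, then $BV=V^+$;
\item[(P3)] $v\ge p(\delta+p)$ and $v^+>(p+1)\dim\Ext^2(F,F)$;
\item[(P4)] every nonzero $\theta\in T$ has rank at least $t^2$ as a map $V\to V^+$.
\end{itemize}
\end{definition}

Condition (P4) is not used for Theorem \ref{open}.

\begin{lemma}
If $F_0\ne0$ is torsion-free and $\cO_X(1)$ is ample, then $F=F_0(m)$ is positive for $m\gg0$. The bound on $m$ is uniform in bounded families.
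\end{lemma}

\begin{proof}
Serre's theorems give (P1). If $\omega$ is globally generated and $M$ is the kernel of $B\otimes\cO_X\to\omega$, they also give $H^1(F\otimes M)=0$, hence (P2). The numbers $v$ and $v^+$ are polynomials of degree $n$ in $m$ with the same leading term, while $t$ and $\dim\Ext^2(F,F)$ do not depend on $m$. This gives (P3).

Choose $m_0$ with $F_0(m_0)$ globally generated. For $\theta\neq0$ there is $s\in H^0(F_0(m_0))$ with $\theta s\ne0$. By torsion-freeness the rank of $\theta$ on $s\cdot H^0(\cO_X(m-m_0))$ is $h^0(\cO_X(m-m_0))$, which gives (P4). Each of these steps is uniform in a bounded family.
\end{proof}

Serre duality identifies $\Ext^j(F,\cO_X)$ with $H^{n-j}(F\otimes\omega)^*$. So for positive $F$ we have
\begin{equation}\label{duality}
\Ext^j(F,\cO_X)=0\ \text{ for } j\ne n,\qquad \rho_n\text{ is the transpose of }\mu_W.
\end{equation}
In particular $F$ is not a trivial bundle, and a generating subspace has dimension $w>\rk F\ge1$.

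\section{Proof of Theorem \ref{embedding}}

Let $\cG^e$ be the locus where $\Hom(F,\cO_X)=0$ and $\rho_1$ is injective. By \eqref{hom}, it is the locus where $W^*\to\Hom(S,\cO_X)$ is bijective. Equivalently, restriction $\End(W)=\End(E)\to\Hom(S,E)$ is bijective.

\subsection{The inverse of $\alpha$}

For an object of $\cG$ over $Z$, the inclusion $\cS\to\pr^*\cW$ corresponds to a map $u:\cN(\cS)\to\cW$. A point $z$ maps to $\cG^e$ exactly when $u$ is bijective on the fibre at $z$. As $\cW$ is locally free, Nakayama's lemma shows that $u$ is then an isomorphism near $z$. Hence $\cG^e$ is open, and over it $u$ is an isomorphism.

Let $\cZ\subset\CCoh$ be the substack of families $\cS$ such that
\begin{itemize}
\item $\cN(\cS)$ is locally free of rank $w$;
\item the tautological map $\tau:\cS\to\pr^*\cN(\cS)$ is injective on each fibre;
\item $H^0(\cS_z)=0$ for all $z$.
\end{itemize}
The first condition defines a locally closed substack, by the theory of Fitting ideals. The other two are open. The isomorphism $u$ identifies $\tau$ with the given inclusion, so $\alpha$ maps $\cG^e$ to $\cZ$.

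Conversely, for $\cS$ in $\cZ$, Proposition \ref{ega}(2) shows that
\[
0\to\cS\xrightarrow{\ \tau\ }\pr^*\cN(\cS)\to\coker\tau\to0
\]
is an object of $\cG$. It lies in $\cG^e$, since its map $u$ is the identity. This defines $\gamma:\cZ\to\cG^e$ with $\alpha\gamma=\id$, and $u$ is a natural isomorphism $\gamma\alpha\cong\id$. So $\alpha:\cG^e\to\cZ$ is an isomorphism.

\subsection{Maximality of $\cG^e$ and simplicity}

Let $(F,W)\notin\cG^e$. We show that $\alpha$ is not fully faithful on deformations of $(F,W)$ over $\KK[\eps]/(\eps^2)$, and therefore is not an embedding at this point.

If $0\ne g\in\End(W)$ satisfies $gi=0$, then $1+\eps g$ is a nontrivial automorphism of the constant deformation which induces the identity on $S[\eps]$. So $\alpha$ is not faithful. If there is no such $g$, there is $f\in\Hom(S,E)$ not in $\End(W)\circ i$. The map $i+\eps f:S[\eps]\to E[\eps]$ defines a deformation of $(F,W)$. The identity of $S[\eps]$ is not induced by an isomorphism between this deformation and the constant one. So $\alpha$ is not full.

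Finally, let $(F,W)\in\cG^e$ with $F$ simple. An endomorphism of $S$ extends to some $g\in\End(W)$, which induces a scalar $c$ on $F$. Then $g-c$ maps $W$ into $H^0(S)=0$. Hence $g=c$, and $S$ is simple. \qed

\section{Proof of Theorem \ref{open}}

\subsection{The normal space}

In this subsection $X$ is as in Theorem \ref{embedding}. Let $N$ be the cokernel of the differential of $\alpha$ at $(F,W)$.

\begin{proposition}\label{normal}
Let $(F,W)\in\cG^e$.
\begin{enumerate}
\item If $\rho_1$ is surjective and $\rho_2$ is injective, then $\alpha$ is open at $(F,W)$.
\item If $H^1(F)=0$, there is an exact sequence
\[
0\to W\otimes\coker\rho_1\to N\to W\otimes\ker\rho_2\xrightarrow{\ \kappa\ }\Ext^2(F,F),
\]
where $\kappa(s\otimes\eta)=s\circ\eta$. If moreover $\alpha$ is open at $(F,W)$, then $\rho_1$ is surjective and $\kappa$ is injective.
\end{enumerate}
\end{proposition}

\begin{proof}
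(1) By \eqref{ext}, $\Ext^1(S,E)=0$. Given a point of $Q$ over $A$ deforming \eqref{syz}, and a lifting $S'$ of its kernel to a small extension $A'$, the inclusion therefore extends to $S'\to E\otimes A'$. The cokernel is flat by Proposition \ref{ega}(2). So $Q\to\CCoh$ is smooth at our point, and so is $\alpha$. A smooth embedding is open.

(2) Applying $\Hom(S,-)$ to \eqref{syz}, we see that $i_*$ identifies $N$ with the kernel of $\phi_*:\Ext^1(S,E)\to\Ext^1(S,F)$. Since $\Ext^1(E,F)=0$, the connecting map $\Ext^1(S,F)\to\Ext^2(F,F)$ is injective. By naturality, $N$ is the kernel of the composition
\[
\Ext^1(S,E)\to\Ext^2(F,E)\xrightarrow{\ \phi_*\ }\Ext^2(F,F).
\]
By \eqref{ext}, the first arrow has kernel $W\otimes\coker\rho_1$ and image $W\otimes\ker\rho_2$. This gives the sequence. If $\alpha$ is open at $(F,W)$, then $N=0$.
\end{proof}

\begin{corollary}\label{linebundle}
Let $(F,W)\in\cG^e$, where $F$ is a vector bundle with $H^1(F)=0$. Assume that $\tr:H^2(F^*\otimes F)\to H^2(\cO_X)$ is injective, as it is when $\rk F=1$. Then $\alpha$ is open at $(F,W)$ if and only if $\rho_1$ is surjective and $\rho_2$ is injective.
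\end{corollary}

\begin{proof}
For $s\in W$ and $\eta\in\ker\rho_2$ we have $\tr(s\circ\eta)=\eta\circ s=0$. Hence $\kappa=0$.
\end{proof}

\subsection{Multiplication by canonical forms}

From now on $X$ is integral and Gorenstein. For polynomial rings, maximal rank statements like the next one are cases of Fr\"oberg's conjecture; see \cite{HL}, \cite{Ne} and \cite{BDL}. In our situation the target is only slightly larger than $V$, and an incidence count is enough.

\begin{lemma}\label{linear}
Let $C\otimes V\to V'$ be a surjective linear map, where $\dim C=c\ge1$, $\dim V=v$ and $\dim V'=v+d$. Assume that every nonzero $b\in C$ acts injectively on $V$, and that
\[
v>(c-1)(d+c-1).
\]
Then for every $w\ge1$ and general $s=(s_1,\dots,s_w)\in V^w$, the map
\[
C^w\to V',\qquad (b_j)\mapsto\textstyle\sum b_js_j,
\]
has maximal rank. If $wc<v+d$, its image is annihilated by some $\lambda\in V'^*$ for which $C\to V^*$, $b\mapsto\lambda\circ b$, is injective.
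\end{lemma}

\begin{proof}
Let $D\subset V'^*$ be the closed cone of those $\lambda$ for which $b\mapsto\lambda\circ b$ is not injective. It is the union of the $d$-dimensional spaces $(bV)^\perp$ over $[b]\in\PP^{c-1}$, so $\dim D\le d+c-1$. Let $\Lambda_s\subset V'^*$ be the annihilator of $\sum Cs_j$.

For fixed $\lambda\notin D$, requiring $\lambda\in\Lambda_s$ imposes exactly $wc$ linear conditions on $s$. For $\lambda\in D\setminus\{0\}$ it imposes at least $w$, because $CV=V'$. So for general $s$ we have
\[
\dim(\Lambda_s\setminus D)\le v+d-wc,\qquad
\dim\big((\Lambda_s\cap D)\setminus\{0\}\big)\le d+c-1-w,
\]
whenever the set in question is nonempty.

Put $k=\dim\Lambda_s$, so that $k\ge v+d-wc$. If $k=0$, the map is surjective and there is nothing more to prove. Let $k\ge1$, and suppose that $\Lambda_s\subset D$. Then $k\le d+c-1-w$. Together with $k\ge1$ this gives $w+1\le d+c-1$. Together with $k\ge v+d-wc$ it gives
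\[
v\le(c-1)(w+1)\le(c-1)(d+c-1),
\]
a contradiction. Hence $\Lambda_s\setminus D$ is dense in $\Lambda_s$, and $k=v+d-wc$. So the map is injective, and any $\lambda\in\Lambda_s\setminus D$ has the required property.
\end{proof}

\begin{corollary}\label{maxrank}
Let $n\le2$, let $F$ be positive, and fix a subspace $0\ne C\subset B$. For general $W$, the map $W\otimes C\to CV$ has maximal rank.
\end{corollary}

\begin{proof}
Nonzero elements of $B$ act injectively on $V$, as $F$ is torsion-free. For $V'=CV$ we have $c\le p$ and $0\le d\le\delta$, so (P3) implies the inequality of Lemma \ref{linear}.
\end{proof}

\subsection{End of the proof}

We use \eqref{duality} throughout. If $n\ge2$, then $(F,W)\in\cG^e$ and $\coker\rho_1=W^*\otimes H^1(\cO_X)$. If $n\ge3$, then also $\ker\rho_2=0$, and (1) follows from Proposition \ref{normal}.

Let $n=2$, and put $k=\dim\ker\rho_2=\dim\coker\mu_W$ and $e=\dim\Ext^2(F,F)$. If $H^1(\cO_X)=0$ and $k=0$, then $\alpha$ is open at $(F,W)$. Conversely, if $\alpha$ is open there, Proposition \ref{normal}(2) gives $H^1(\cO_X)=0$ and $wk\le e$. If $k\ge1$, then $w\le e$ and $k\le e$, so
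\[
v^+\le wp+k\le(p+1)e .
\]
This contradicts (P3), and (2) follows.

If $n=1$, then $\Hom(F,\cO_X)=0$, $\ker\rho_2=0$, and $\rho_1$ is the transpose of $\mu_W$. So (3) follows from Theorem \ref{embedding} and Proposition \ref{normal}.

Finally, if $\mu_W$ is surjective, then $wp\ge v^+=\chi(F\otimes\omega)$. Moreover a base point of $\omega$ would be a common zero of all sections of $F\otimes\omega$, contrary to (P1). Conversely, if \eqref{threshold} holds, then $BV=V^+$ by (P2), and $\mu_W$ is surjective for general $W$ by Corollary \ref{maxrank}. \qed

\section{Proof of Theorem \ref{component}}

In the first two subsections $n=2$ and $F$ is a positive vector bundle.

\subsection{The obstruction space}

By (P1) and duality, $\Hom(F,\omega)=\Ext^1(F,\omega)=0$. Hence each $\theta_S:S\to S\otimes\omega$ extends uniquely to $\theta_E\in\Hom(E,E\otimes\omega)=\End(W)\otimes B$, and this induces $\theta_F\in T$. We obtain
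\begin{equation}\label{pairs}
\Hom(S,S\otimes\omega)=\{(\theta_E,\theta_F)\mid\phi\,\theta_E=\theta_F\,\phi\}.
\end{equation}
Projecting to $\theta_F$ gives an exact sequence
\begin{equation}\label{higgs}
0\to W^*\otimes\ker\mu_W\to\Hom(S,S\otimes\omega)\to\{\theta\in T\mid\theta W\subset BW\}\to0 .
\end{equation}
The next lemma computes the last term, even when $BW$ has codimension one in $BV$.

\begin{lemma}\label{scalar}
Fix a subspace $0\neq C\subset B$ of dimension $c$, and let $wc<\dim CV$. For general $W$ we have $\{\theta\in T\mid\theta W\subset CW\}=C$.
\end{lemma}

\begin{proof}
Let $\Omega\subset V^w$ be the open set of tuples $s$ for which $C^w\to V^+$ is injective, and let $W$ denote the span of $s$. The spaces $V^+/CW$ form a vector bundle on $\Omega$. Our claim is the injectivity of $T/C\to(V^+/CW)^w$, which is an open condition on $\Omega$. So it suffices to find one $s\in\Omega$ satisfying it.

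Suppose that $w\le t$. For nonzero $(\theta_j)\in T^w$, the equation $\sum\theta_js_j=0$ imposes at least $t^2\ge wt$ conditions on $s$, by (P4). The projective space of $T^w$ has dimension $wt-1$. Hence $T^w\to V^+$ is injective for general $s$. Then $s\in\Omega$, and $\theta s_1\in CW$ implies $\theta\in C$.

Suppose that $w>t$. For $\lambda\in(V^+)^*$ put $V_\lambda=\{x\in V\mid\lambda(Cx)=0\}$, and let
\[
I=\{(\lambda,s)\mid \operatorname{codim}V_\lambda=c,\ s\in V_\lambda^{\,w}\}.
\]
This is a vector bundle over an open subset of $(V^+)^*$, hence irreducible. The open subset $I_1\subset I$ where $s\in\Omega$ is nonempty by Lemma \ref{linear}, since a functional on $CV$ extends to $V^+$.

Let $I_2\subset I$ be the open subset where
\[
T/C\to\KK^w,\qquad\theta\mapsto(\lambda(\theta s_j))_j,
\]
is injective. For $\theta\ne0$, the equation $\lambda\circ\theta=0$ imposes at least $t$ conditions on $\lambda$, by (P4). So for general $\lambda$ the map $T\to V^*$, $\theta\mapsto\lambda\circ\theta$, is injective, and then $T/C$ injects into $V_\lambda^*$. As $w>t$, we can choose $s\in V_\lambda^{\,w}$ with $(\lambda,s)\in I_2$.

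It follows that $I_1\cap I_2\ne\emptyset$. At a point of this intersection, $\theta W\subset CW$ implies $\lambda(\theta s_j)=0$ for all $j$, and therefore $\theta\in C$.
\end{proof}

\begin{proposition}\label{unobstructed}
In cases {\rm(a)} and {\rm(b)} of Theorem \ref{smooth}, the trace $H^2(S^*\otimes S)\to H^2(\cO_X)$ is bijective for general $W$. In particular $S$ is unobstructed if $\operatorname{char}\KK=0$. Here $X$ need not be smooth.
\end{proposition}

\begin{proof}
The transpose of the trace is the inclusion $B\to\Hom(S,S\otimes\omega)$, so we must show that the latter space has dimension $p$. If $p=0$, then $\theta_E=0$ in \eqref{pairs}, and this is clear. Otherwise $\mu_W$ is injective, by Corollary \ref{maxrank} and, in case (b), by (P2). The last term of \eqref{higgs} equals $B$: in case (a) by Lemma \ref{scalar}, and in case (b) because $t=h^2(F^*\otimes F)=p$.
\end{proof}

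\subsection{Deformations coming from base points}

\begin{proposition}\label{basepoint}
Assume that all sections of $\omega$ vanish at a point $x\in X$. Then, for every generating subspace $W$, each neighbourhood of $[S]$ contains sheaves $S'$ with $\dim\Hom(S',\cO_X)<w$.
\end{proposition}

\begin{proof}
Since $w>\rk F$, some nonzero $s\in W$ vanishes at $x$. Define $G$ by
\[
0\to\cO_X\xrightarrow{\ s\ }F\to G\to0 .
\]
The subspace $W/\KK s\subset H^0(G)$ generates $G$, and the kernel of its evaluation map is again $S$. We will enlarge $G$ at $x$ and then shrink it in a different way.

Let $\KK_x$ be the skyscraper sheaf. By duality $\Ext^2(\KK_x,\cO_X)$ is spanned by one nonzero class $\eta$. Its image $s\circ\eta$ in $\Ext^2(\KK_x,F)$ is zero, since $s(x)=0$. So $\eta$ comes from the class of an extension
\[
0\to G\to G_1\to\KK_x\to0 .
\]
For a line bundle $L$, the composition of connecting maps
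\[
H^0(\KK_x\otimes L)\to H^1(G\otimes L)\to H^2(L)
\]
is the product with $\pm\eta$. By Serre duality it is nonzero exactly when some section of $L^{-1}\otimes\omega$ is nonzero at $x$. By (P1), the second arrow is bijective for $L=\cO_X$ and for $L=\omega$. Taking $L=\cO_X$, we find that $H^0(G_1)\to\KK_x$ is surjective. Taking $L=\omega$ and using $h^2(\omega)=1$, we find that
\[
H^1(G_1\otimes\omega)=0 .
\]
Adding to $W/\KK s$ a section with nonzero image in $\KK_x$, we get a generating subspace $W_1\subset H^0(G_1)$ of dimension $w$.

The scheme $\PP(G_1)$ parametrizes the quotients $z:G_1\to\KK_y$ of length one. Let $z_0$ be the quotient constructed above. The sheaves $G_z=\ker z$ form a flat family, and the spaces $W_z=W_1\cap H^0(G_z)$ form a vector bundle of rank $w-1$. Near $z_0$ the map $W_z\otimes\cO_X\to G_z$ is surjective, so its kernels $S_z$ form a flat family with $S_{z_0}=S$.

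If $z\ne z_0$, then $z$ is nonzero on $G$. The sheaf $G\otimes\omega$ is globally generated, being a quotient of $F\otimes\omega$. Hence $H^0(G_1\otimes\omega)\to\KK_y\otimes\omega$ is surjective, and $H^1(G_z\otimes\omega)=0$. By duality $\Ext^1(G_z,\cO_X)=0$, so \eqref{hom} gives $\dim\Hom(S_z,\cO_X)\le w-1$.

It remains to see that $z_0$ is not an isolated point of $\PP(G_1)$. If the fibre of $G_1$ at $x$ has dimension at least two, then $z_0$ lies on a projective space of positive dimension. Otherwise $G_1$ is cyclic near $x$, and there $\PP(G_1)$ is isomorphic to the support of $G_1$. This support is $X$ if $\rk F\ge2$, and it contains the curve $\{s=0\}$ through $x$ if $\rk F=1$.
\end{proof}

\subsection{End of the proof}

The stack $\cG_Y$ is irreducible, being open in a Grassmann bundle over $Y$, and it is open in $\cG^e$. If the stated conditions hold, Theorem \ref{open} shows that $\alpha(\cG_Y)$ contains a nonempty open subset of $\Spl$. Its closure is therefore a component.

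Conversely, assume that the closure is a component. Then the locally closed set $\alpha(\cG_Y)$ contains a nonempty open subset $\Omega$ of $\Spl$. For some $[F]\in Y$, the inverse image of $\Omega$ meets $\Gr(w,H^0(F))$ in a nonempty open set. So we may choose $W$ general with $[S]\in\Omega$.

Consider the family $S\otimes L$ with $L\in\Pic^0(X)$. Near the origin it lies in $\Omega$. Since $\Pic^0(X)$ is reduced, it factors there through the embedding $\alpha$. Hence $\xi\cdot\id_S$ has zero image in $N$ for every $\xi\in H^1(\cO_X)$. In the sequence of Proposition \ref{normal}(2), this image is $\id_W\otimes\xi\in W\otimes W^*\otimes H^1(\cO_X)=W\otimes\coker\rho_1$. Therefore $H^1(\cO_X)=0$.

Now let $n=2$. Every $[S']\in\Omega$ satisfies $\dim\Hom(S',\cO_X)=w$, so $\omega$ is globally generated by Proposition \ref{basepoint}. Suppose that $wp<v^+$. By (P2) and Proposition \ref{unobstructed}, $\Spl$ is smooth, hence reduced, near $[S]$. Since the image of $\alpha$ contains $\Omega$, the embedding $\alpha$ is then open at $(F,W)$. This contradicts Theorem \ref{open}, so \eqref{threshold} holds. \qed

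\section{Proof of Theorem \ref{smooth}}

Part (1) follows from Proposition \ref{unobstructed} and the simplicity of $S$. For part (2) we also deform the middle term of \eqref{syz}, an idea taken from \cite[Section 6.4]{FM}.

Let $P$ be the deformation functor of the exact sequence \eqref{syz}, in which all three bundles vary. Since $H^1(E^*\otimes F)=0$, the morphism
\begin{equation}\label{forget}
P\to\Def(E)\times\Def(F)
\end{equation}
is smooth. Take an element of $P(A)$ and a small extension $A'\to A$. We can choose block triangular transition matrices for the middle term and lift them to block triangular matrices over $A'$. The failure of the cocycle condition is a class in $H^2(\cP)$, where $\cP$ is the sheaf of endomorphisms of $E$ preserving $S$. Its images $o_S$, $o_E$, $o_F$ are the obstructions to lifting the three bundles. Consequently
\begin{equation}\label{compat}
i\circ o_S=o_E\circ i,\qquad \tr(\theta_Eo_E)=\tr(\theta_So_S)+\tr(\theta_Fo_F)
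\end{equation}
for every section $(\theta_S,\theta_E,\theta_F)$ of $\cP\otimes\omega$.

\begin{lemma}\label{lift}
The morphism $P\to\Def(S)$ is smooth if $H^2(F^*)=0$. It is also smooth if $\rho_2$ is injective and $\Def(E)$ is smooth.
\end{lemma}

The first assertion is contained in \cite[Section 6.4]{FM}.

\begin{proof}
Take an element of $P(A)$ and a lifting $S'$ of its first term. We claim that the middle term has a lifting $E'$. In the second case this is assumed. In the first case it follows from \eqref{compat}, because $H^2(E^*\otimes E)\to H^2(S^*\otimes E)$ is injective.

The obstruction to extending the inclusion to $S'\to E'$ lies in $H^1(S^*\otimes E)$. Changing $E'$ by $a\in H^1(E^*\otimes E)$ changes it by $\pm a\circ i$. In both cases $\rho_2$ is injective, so every class has the form $a\circ i$ by \eqref{ext}. Thus the inclusion extends for a suitable $E'$.
\end{proof}

The next fact is classical; compare \cite{GM}.

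\begin{lemma}\label{trivial}
For $w\ge2$, the functor $\Def(E)$ is smooth if and only if the cup product on $H^1(\cO_X)$ is zero.
\end{lemma}

\begin{proof}
Let $A_1,A_2\in\End(W)$ and $\xi_1,\xi_2\in H^1(\cO_X)$. The obstruction to extending $a=A_1\otimes\xi_1+A_2\otimes\xi_2$ to second order is, up to sign,
\begin{equation}\label{commutator}
a\cup a=[A_1,A_2]\otimes(\xi_1\cup\xi_2).
\end{equation}
This proves necessity. Conversely, represent $H^1(\cO_X)$ by antiholomorphic forms. If the cup product is zero, the wedge of two of them is a harmonic form with zero class, so it vanishes. Then $\bar\partial+a$ is integrable for all $a\in\End(W)\otimes H^1(\cO_X)$. This gives a deformation of $E$ over a smooth base with bijective Kodaira--Spencer map.
\end{proof}

If $n\ge3$, part (2) follows from \eqref{forget} and these two lemmas. Let $n=2$. The hypotheses and (P2) give $wp\ge v^+$, so $\mu_W$ is surjective and $\rho_2$ is injective. If the cup product is zero, we conclude in the same way.

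Assume now that $\xi=\xi_1\cup\xi_2\ne0$, and suppose for a contradiction that $\Def(S)$ is smooth. We regard $\xi$ as a linear form on $B$ and put $C=\ker\xi$. We take $W$ general with respect to both $B$ and $C$. By (P3) we have $w\ge v/p>\delta$, that is,
\begin{equation}\label{small}
v^+-w<v .
\end{equation}

By \eqref{forget}, there is a first order deformation of \eqref{syz} in which $F$ is constant and $E$ is deformed by $A_1\otimes\xi_1+A_2\otimes\xi_2$. At second order we have $o_F=0$ and $o_S=0$. So \eqref{compat} and \eqref{commutator} give
\[
\tr\big(\xi(\theta_E)\,[A_1,A_2]\big)=0
\]
for all pairs in \eqref{pairs} and all $A_1,A_2$, where $\xi(\theta_E)\in\End(W)$ is the contraction of $\theta_E$ with $\xi$. Hence $\xi(\theta_E)$ is always a scalar.

Suppose first that $wp>v^+$, so that $R=\ker\mu_W\ne0$. For $\ell\in W^*$ and $r\in R$, the pair $(\ell\otimes r,0)$ belongs to \eqref{pairs}. The scalar endomorphism $\xi(\ell\otimes r)$ has rank at most one and $w\ge2$, so it is zero. Thus $R\subset W\otimes C$. Then $C\ne0$ and $W\otimes C\to CV$ is not injective, so it is surjective by Corollary \ref{maxrank}. We get
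\[
v\le\dim CV=w(p-1)-\dim R=v^+-w,
\]
which contradicts \eqref{small}.

Suppose finally that $wp=v^+$. Since $BW=V^+$, every $\theta_F\in T$ occurs in \eqref{pairs}. After subtracting an element of $B$ we may assume that $\xi(\theta_E)=0$, and then $\theta_FW\subset CW$. If $C=0$, this gives $\theta_F=0$. If $C\neq0$, then $w\dim C=v^+-w<\dim CV$ by \eqref{small}, and Lemma \ref{scalar} gives $\theta_F\in C$. Therefore $T=B$. This is case (b), which was excluded. \qed

\section{Examples and counterexamples}

In this section $\KK=\CC$.

\subsection{Explicit thresholds on surfaces}

\begin{example}
Let $X\subset\PP^3$ be a smooth quintic and $F=\cO_X(d)$ with $d\ge10$. Then
\[
p=t=4,\qquad v=5+5\tbinom d2,\qquad v^+=5+5\tbinom{d+1}2,\qquad\delta=5d,
\]
and $F$ is positive. For $d=10$ we have $v=230$ and $h^2(F^*)=v^+=280$.

If $70\le w\le230$, a dense open subset of $\Gr(w,230)$ is an open subspace of $\Spl$. If $3\le w\le69$, then $\Spl$ is smooth at the general syzygy bundle, and by Proposition \ref{normal}(2), where $\kappa=0$, the syzygy bundles have codimension $w(280-4w)$ there.
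\end{example}

\begin{example}
Let $X$ be a product of smooth curves of genera $g_1,g_2\ge2$, and let $F$ be a positive line bundle. Here $\omega$ is globally generated and the cup product is nonzero. By Theorem \ref{smooth}, the general syzygy bundle is a smooth point of $\Spl$ if and only if $wg_1g_2\le\chi(F\otimes\omega)$.
\end{example}

\subsection{What happens without positivity?}

Some positivity is needed for \eqref{threshold} to be necessary. On $\PP^2$, Proposition \ref{normal}(1) shows that $\alpha$ is open at every pair with $F=\cO_{\PP^2}(2)$, although $p=0$. In particular the syzygy bundle $M$ of the complete system of conics, which has rank $5$, is simple and rigid. We use it to show that even the injectivity of $\rho_2$ is not necessary in general.

\begin{example}\label{counter}
Let $f:X\to\PP^1\times\PP^2$ be a double cover branched along a smooth divisor of bidegree $(6,2)$. Then $f_*\cO_X=\cO\oplus\cO(-3,-1)$, so $H^j(\cO_X)=0$ for $j>0$. For $m\gg0$ the bundle $G=f^*(\cO_{\PP^1}(1)\boxtimes M(m))$ is globally generated. The K\"unneth formula gives
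\begin{align*}
H^j(G^*\otimes G)&\cong H^j(M^*\otimes M)\oplus H^{j-1}(M^*\otimes M(-1))^{\oplus2},\\
H^1(G)&\cong H^0(M(m-1))\ne0,\\
H^j(G^*)&\cong H^{j-1}(M^*(-m-1))^{\oplus3}=0\qquad(j\le2).
\end{align*}
As $M$ is simple, $H^0(M^*\otimes M(-1))=0$. Hence $G$ is simple and rigid.

Put $S=G^*$ and $W=H^0(G)^*$, and define the vector bundle $F$ by \eqref{syz}. The formulas above give
\[
H^0(F)=W,\qquad H^1(F)=H^0(F^*)=H^1(F^*)=0,\qquad H^2(F^*)\cong H^1(G).
\]
An endomorphism of $F$ acts on $W$, and it acts on $S$ by a scalar. Since $\End(W)\to\Hom(S,E)$ is injective, it is itself a scalar. So $F$ is simple, and $(F,W)$ satisfies all the hypotheses of \cite[Theorem 1.1]{FM}.

The point $[S]$ is a reduced isolated point of $\Spl$, so $\alpha$ is open at $(F,W)$. Nevertheless $\rho_2$ is the zero map on the nonzero space $H^2(F^*)$.
\end{example}

\end{document}
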